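\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\title{Gluck's Conjecture in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite solvable group with $O_p(G)=1$, and let $b_p(G)$ be the largest degree of an irreducible $p$-Brauer character of $G$. We prove that $|G:\Fit(G)|\le b_p(G)^2$. Thus Gluck's conjecture, recently established for complex characters, holds in every characteristic. It follows that every irreducible complex character of $G$ has degree at most $b_p(G)^2$. The proof rests on an orbit theorem for solvable linear groups, in which the length of an orbit is weighed against the twisted group algebras of the subgroups of its stabiliser.
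\end{abstract}

\maketitle

\section{Introduction}

Gluck \cite{Glu85} conjectured that every finite solvable group satisfies $|G:\Fit(G)|\le b(G)^2$, where $\Fit(G)$ is the Fitting subgroup and $b(G)$ is the largest degree of an irreducible complex character. This has now been proved by Zhang \cite{Zha26}. Here we treat the modular form of the problem. Let $b_p(G)$ be the largest dimension of a simple $kG$-module, where $k$ is algebraically closed of characteristic $p$. These modules do not detect $O_p(G)$, so that subgroup has to be factored out.

\begin{problem}\label{prob}
Let $G$ be a finite solvable group with $O_p(G)=1$. Is $|G:\Fit(G)|\le b_p(G)^2$?
\end{problem}

To our knowledge this was open for every prime $p$. We answer it in full.

\begin{theorem}\label{thm:main}
The answer to Problem~\ref{prob} is yes, for every prime $p$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a finite solvable group with $O_p(G)=1$. Then $b(G)\le b_p(G)^2$, and $G$ has an abelian subgroup of index at most $b_p(G)^6$.
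\end{corollary}

Since $b_p(G)\le b(G)$, Theorem~\ref{thm:main} strengthens Gluck's inequality for these groups, and the two degrees can differ. For instance, $G=S_4\wr S_4$ has $|G:\Fit(G)|=31\,104$, $b(G)=648$ and $b_3(G)=486$. This example also shows that the exponent $2$ cannot be lowered to $5/3$.

For complex characters, Gluck's exponent $13/2$ was reduced to $3$ by Moret\'o and Wolf \cite{MW04}, using Seress's bound on base sizes \cite{Ser96}, and then to about $2.595$ by Yang. The exponent $2$ was obtained for special classes of groups in \cite{Esp91,DJ07,CHMN15,MBE19}; see \cite[Section~1]{Zha26} for the history. On the modular side, Moret\'o \cite{Mor05} used orbit theorems to compare ordinary and Brauer degrees in solvable groups, and Robinson \cite{Rob20} bounded $b_p(G)$ from below in terms of $p$-subgroups.

An argument which only exhibits a long orbit on a completely reducible module works in every characteristic. No such argument can reach the exponent $2$, because the longest orbit of $\GL(2,2)\wr S_4$ on $\F_2^8$ has length $108<\sqrt{31\,104}$. Zhang passes this barrier by finding a vector $v$ for which $|H:H_v|$ is at least the order of every nilpotent subgroup of $H_v$, and then applying induction to $H_v$. In characteristic $p$ that induction is not available, since $O_p(H_v)$ may be nontrivial. The local estimates fail as well. The modular analogue of the cubic condition of \cite[Section~5]{Zha26} is false for $\GL(2,2)$ when $p=3$, and for $\SL(2,3)$ when $p=2$. We therefore measure stabilisers by a different invariant, and we give a different treatment of imprimitive modules.

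\medskip
\noindent{\it Notation and terminology.} Groups are finite, as are the modules on which we study orbits. We fix the prime $p$ and the field $k$. For a group $Y$ and a $2$-cocycle $\alpha$ of $Y$ with values in $k^\times$, let $b(Y,\alpha)$ be the largest dimension of a simple module for the twisted group algebra $k_\alpha Y$. Define
$$
\omega(X)=\max_{Y\le X,\ \alpha}\ \frac{|Y|}{b(Y,\alpha)^2}.
$$
If $L$ acts on a set and $x$ is a point or a subset, then $L_x$ is its stabiliser and
$$
\rho_L(x)=\frac{|L:L_x|}{\omega(L_x)}.
$$
We call $x$ \emph{regular} if $L_x=1$. Linear groups act on vector spaces over prime fields, and primitive linear groups are understood to be irreducible. A module is \emph{completely reducible} if it is a direct sum of irreducible modules, possibly of different characteristics.

Theorem~\ref{thm:main} is a consequence of the following orbit theorem.

\begin{theorem}\label{thm:orbit}
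Let a solvable group $H$ act faithfully and completely reducibly on a module $V$ of order prime to $p$. Then $\rho_H(v)\ge1$ for some $v\in V$.
\end{theorem}

The ratio $\rho$ is modelled on the abundance ratio of \cite{Zha26}. Lemmas~\ref{lem:rho}, \ref{lem:irr} and~\ref{lem:chain} are the versions for $\omega$ of Lemma~2.1, Lemma~2.3 and Theorem~3.1 of that paper, and we include their proofs. The method of marking blocks by inequivalent local orbits goes back to \cite{Glu83}. Our only computer-dependent input is Theorem~\ref{thm:cited}, which we quote from \cite{Zha26}.

\medskip
\noindent{\it Organisation of the paper.} Section~\ref{sec:red} reduces everything to irreducible modules. Section~\ref{sec:tame} introduces tameness, the property that we carry through the induction. Section~\ref{sec:perm} contains the facts about primitive permutation groups that we need. Primitive and imprimitive linear groups are treated in Sections~\ref{sec:prim} and~\ref{sec:imp}, and the proofs are completed in Section~\ref{sec:end}.

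\section{Reduction to irreducible modules}\label{sec:red}

\begin{lemma}\label{lem:omega}
Let $X$ be a group.
\begin{enumerate}
\item If $Y\le X$, then $1\le\omega(Y)\le\omega(X)\le|X|$.
\item If $N\trianglelefteq X$, then $\omega(X)\le\omega(N)\,\omega(X/N)$.
\item We have $\omega(X)\le\max\{|X|/4,\mu\}$, where $\mu$ is the largest order of a subgroup of $X$ whose derived subgroup is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), take $Y\le X$ and a cocycle $\alpha$, and put $M=Y\cap N$. Let $S$ be a simple $k_\alpha M$-module of largest dimension, with inertia group $Y_S$. By Clifford theory there is a cocycle $\beta$ of $Y_S/M$ such that some simple $k_\alpha Y$-module has dimension $|Y:Y_S|\,(\dim S)\,b(Y_S/M,\beta)$. Hence
$$
\frac{|Y|}{b(Y,\alpha)^2}\le\frac{|M|}{(\dim S)^2}\cdot\frac{|Y_S:M|}{b(Y_S/M,\beta)^2}\le\omega(N)\,\omega(X/N).
$$
For (3), suppose that $b(Y,\alpha)=1$. Then $\alpha$ is a coboundary and $Y'$ acts trivially on all simple $kY$-modules, so $Y'\le O_p(Y)$. In every other case $|Y|/b(Y,\alpha)^2\le|X|/4$.
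\end{proof}

Part (3) gives the following bounds, in which $SD_{16}$ is semidihedral of order $16$:
\begin{equation}\label{eq:values}
\begin{array}{ll}
\text{for all }p:&\omega(S_4)\le12,\quad\omega(\GL(2,3))\le24;\\
\text{for }p\ne2:&\omega(D_8)\le4,\quad\omega(S_4)\le6,\quad\omega(SD_{16})\le8,\quad\omega(\SL(2,3))\le8;\\
\text{for }p\ne3:&\omega(S_3)\le3,\quad\omega(Y)\le\max\{9,|Y|/4\}\ \text{ if }Y\le S_3\wr S_2;\\
\text{for }p\ne7:&\omega(\GammaL(1,8))\le7.
\end{array}
\end{equation}
For the bound on subgroups of $S_3\wr S_2$, note that a subgroup whose derived subgroup is a $3'$-group has a central Sylow $3$-subgroup, and so has order at most $9$. Observe also that $\omega(S_3)\,\omega(S_4)\le36$ for every $p$.

\begin{lemma}\label{lem:rho}
Let $L$ act on a set containing the points $x$ and $y$.
\begin{enumerate}
\item We have $\rho_L(x)\ge|L|/|L_x|^2$ and $\rho_L(x)\rho_L(y)\ge|L_x\cap L_y|^{-2}$.
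\item If $N\trianglelefteq L$ and $L_xN/N\le M\le L/N$, then
$$
|L:L_x|\ge|N:N_x|\,|L/N:M|\qquad\text{and}\qquad\rho_L(x)\ge\rho_N(x)\,\frac{|L/N:M|}{\omega(M)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\omega(L_x)\le|L_x|$ and $|L_x||L_y|\le|L|\,|L_x\cap L_y|$. For (2), we have $|L:L_x|=|N:N_x|\,|L:L_xN|$, while $\omega(L_x)\le\omega(N_x)\omega(M)$ by Lemma~\ref{lem:omega}.
\end{proof}

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:orbit} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The group $F=\Fit(G)$ has order prime to $p$. Since $\Fit(G/\Phi(G))=F/\Phi(G)$ and $b_p(G/\Phi(G))\le b_p(G)$, we may assume that $\Phi(G)=1$. By Gasch\"utz's theorem, $G=F\rtimes H$ and $F$ is a faithful completely reducible $H$-module. So is its dual $V=\Hom(F,k^\times)$. Choose $\lambda\in V$ with $|H:H_\lambda|\ge\omega(H_\lambda)$.

The character $\lambda$ extends to its inertia group $F\rtimes H_\lambda$. Tensoring an extension with a simple $kH_\lambda$-module and inducing to $G$ gives a simple module. Therefore
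$$
b_p(G)^2\ge|H:H_\lambda|^2\,b_p(H_\lambda)^2\ge|H:H_\lambda|^2\,\frac{|H_\lambda|}{\omega(H_\lambda)}\ge|H|.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:irr}
It suffices to prove Theorem~\ref{thm:orbit} for irreducible modules.
\end{lemma}

\begin{proof}
Let $V=W\oplus W'$ with both summands nonzero and invariant, and put $N=\Cent_H(W)$. Then $H/N$ acts faithfully and completely reducibly on $W$. By Clifford's theorem the same holds for $N$ on $W'$. Lemma~\ref{lem:rho}(2) gives $\rho_H(w+w')\ge\rho_{H/N}(w)\rho_N(w')$ for $w\in W$ and $w'\in W'$. Now use induction on $|V|$.
\end{proof}

\section{Tame groups and coordinate chains}\label{sec:tame}

Put $\gamma=\sqrt6$ if $p=3$, and $\gamma=7/3$ otherwise. In either case $7/3\le\gamma<5/2$.

\begin{definition}
A pair $(x,y)$ of positive real numbers is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(B)] $xy\ge1$;
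\item[(S)] $\max\{x,y\}\ge\gamma$;
\item[(M)] $\max\{x,y\}\ge2$ and $xy\ge1/4$.
\end{enumerate}
A linear group $J\le\GL(W)$ is \emph{tame} if $W$ is the disjoint union of two nonempty $J$-invariant sets $\cA$ and $\cB$ such that
$$
\Bigl(\max_{w\in\cA}\rho_L(w),\ \max_{w\in\cB}\rho_L(w)\Bigr)
$$
is admissible for every subnormal subgroup $L$ of $J$.
\end{definition}

Enlarging an entry preserves admissibility, and the larger entry of an admissible pair is at least $1$. Most of the paper is devoted to the next theorem.

\begin{theorem}\label{thm:tame}
Let $H\le\GL(V)$ be solvable and irreducible, with $|V|$ prime to $p$. Then $H$ is tame, unless $V=\F_2^2$ and $H=\GL(2,2)$.
\end{theorem}

We now fix the notation used for imprimitive groups. Suppose that $H\le\GL(V)$ permutes the summands of $V=W_1\oplus\dots\oplus W_d$ transitively. Let $T$ be the group induced on $I=\{1,\dots,d\}$, let $B$ be the kernel of this action, and let $J_i$ be the group induced on $W_i$ by its stabiliser. We call $J_1$ the \emph{local group}. A partition $W_1=\cA\cup\cB$ into $J_1$-invariant sets is carried by $H$ to a well-defined partition $W_i=\cA_i\cup\cB_i$ of each summand. The \emph{type} of $v=v_1+\dots+v_d$ is the set $\Gamma(v)=\{i:v_i\in\cA_i\}$.

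Let $L$ be subnormal in $H$. Put $N=L\cap B$, and let $X=LB/B$, a subnormal subgroup of $T$. Let $N_i$ be the centraliser of $W_1\oplus\dots\oplus W_i$ in $N$, so that $N_0=N$ and $N_d=1$. Let $L_i\cong N_{i-1}/N_i$ be the group induced on $W_i$ by $N_{i-1}$. Since $N_{i-1}$ is subnormal in $B$, the group $L_i$ is subnormal in $J_i$.

\begin{lemma}\label{lem:chain}
If $v$ has type $\Gamma$, then
$$
\rho_L(v)\ge\rho_X(\Gamma)\prod_{i\in I}\rho_{L_i}(v_i)\qquad\text{and}\qquad|L:L_v|\ge|X:X_\Gamma|\prod_{i\in I}|L_i:(L_i)_{v_i}|.
$$
\end{lemma}

\begin{proof}
The image of $L_v$ in $X$ stabilises $\Gamma$, and the image of $(N_{i-1})_v$ in $L_i$ fixes $v_i$. Apply Lemma~\ref{lem:rho}(2) at each step of the series $L\trianglerighteq N_0\trianglerighteq\dots\trianglerighteq N_d$.
\end{proof}

The next lemma is used to show that subnormal subgroups are large.

\begin{lemma}\label{lem:comm}
Let $L$ be subnormal in $J$, let $E\trianglelefteq J$, and let $\bar E$ be a $J$-invariant quotient of $E$ which is a completely reducible $J$-module. Then $\bar E=[\bar E,L]\oplus\Cent_{\bar E}(L)$, and the image of $L\cap E$ in $\bar E$ contains $[\bar E,L]$.
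\end{lemma}

\begin{proof}
By Clifford's theorem $\bar E$ is completely reducible for $L$. This gives the decomposition and shows that $[\bar E,L,L]=[\bar E,L]$. By subnormality, a sufficiently long commutator $[E,L,\dots,L]$ lies in $L\cap E$.
\end{proof}

\section{Subsets in primitive permutation groups}\label{sec:perm}

In this section $T$ is a solvable primitive permutation group on a set $I$ of size $d\ge2$, and $X$ is subnormal in $T$. Thus $T$ is affine. We write $M$ for its group of translations.

\begin{theorem}[{Gluck \cite[Theorem~1]{Glu83}}]\label{thm:gluck}
If $d>9$, then $T$ has a regular subset $\Delta$ with $|\Delta|\ne d/2$.
\end{theorem}

Otherwise $T$ lies in $\mathrm{AGL}(1,d)$ with $d\in\{2,3,5,7\}$, or in $S_4$, $\mathrm{A}\GammaL(1,8)$ or $\mathrm{AGL}(2,3)$. If $d$ is prime, then two-point stabilisers are trivial, and $|T_\Gamma|\le d-1$ for $\varnothing\ne\Gamma\ne I$. In degrees $8$ and $9$ we have the following bounds:
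\begin{equation}\label{eq:stab}
\begin{array}{c|ccc|ccc}
&&d=8&&&d=9&\\\hline
|\Gamma|&1,7&2,6&3,5&1,8&2,7&4,5\\
|T_\Gamma|\le&21&6&3&48&12&8
\end{array}
\end{equation}
The columns for sizes $1$ and $2$ follow from the double transitivity of the two overgroups. In degree $8$, no translation and no element of order $7$ fixes a $3$-set. In degree $9$, the $4$-sets form two orbits under $\mathrm{AGL}(2,3)$: the $72$ that contain a line and the $54$ parallelograms.

\begin{lemma}\label{lem:small}
Suppose that $d\le9$ and that $|\Gamma|$ is prime to $d$. Then $\rho_X(\Gamma)\ge\min\{1,d/|X_\Gamma|\}$. If $d=8$ and $|\Gamma|=6$, then $\rho_X(\Gamma)\ge1/2$.
\end{lemma}

\begin{proof}
In the first statement $X_\Gamma\cap M=1$, so $X_\Gamma$ embeds in $XM/M$ and $\rho_X(\Gamma)\ge|X\cap M|/|X_\Gamma|$. This suffices if $X\le M$ or $M\le X$. For $d\ne9$, every nontrivial subnormal subgroup of $T/M$ is irreducible on $M$, so one of these inclusions holds by Lemma~\ref{lem:comm}. For $d=9$ the only other possibility is that $|[M,X]|=3$ and $|XM/M|=2$. Then $\rho_X(\Gamma)\ge3/2$.

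Now let $d=8$ and $|\Gamma|=6$. Either $X\le M$ and $|X_\Gamma|\le2$, or $|X|\ge56$ and $|X_\Gamma|\le6$. Apply Lemma~\ref{lem:rho}(1).
\end{proof}

In degree $4$, either $X\le A_4$, so that two-point stabilisers in $X$ are trivial, or $X=S_4$. In the second case
\begin{equation}\label{eq:s4}
\rho_X(\Gamma)\ge2/3\ \text{ if }|\Gamma|\in\{1,3\},\qquad\rho_X(\Gamma)\ge3/2\ \text{ if }|\Gamma|=2.
\end{equation}

The next lemma extends a partial colouring of $I$ in two complementary ways.

\begin{lemma}\label{lem:pair}
Let $P\subseteq S\subseteq I$ with $|I\setminus S|$ odd, and put $s=|S|$. Then $I\setminus S$ is a disjoint union $\Delta_1\cup\Delta_2$ such that the sets $\Gamma_j=P\cup\Delta_j$ satisfy
$$
\rho_X(\Gamma_1)\rho_X(\Gamma_2)\ge4^{-\max\{s-1,0\}}.
$$
Moreover, $|\Gamma_1|$ and $|\Gamma_2|$ have opposite parities.
\end{lemma}

\begin{proof}
The last claim holds because $|\Gamma_1|+|\Gamma_2|=2|P|+|I\setminus S|$. The group $K=X_{\Gamma_1}\cap X_{\Gamma_2}$ stabilises $P$, $\Delta_1$, $\Delta_2$ and $S$. By Lemma~\ref{lem:rho}(1), it is enough to arrange that $|K|\le2^{\max\{s-1,0\}}$.

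If $d>9$, take a regular subset $\Delta$ and put $\Delta_1=\Delta\setminus S$. Distinct elements of $K$ send $\Delta\cap S$ to distinct subsets of $S$. Hence $|K|\le\binom{s}{|\Delta\cap S|}$, which suffices.

Let $d\le9$. If $s=0$, then $d$ is odd. Take $|\Delta_1|=(d-1)/2$, so that both ratios are at least $1$ by Lemma~\ref{lem:small}. From now on $s\ge1$.

If $d$ is prime, or if $d=4$ and $X\le A_4$, take $|\Delta_1|=1$. Then $K$ is semiregular on $S$, so $|K|\le s\le2^{s-1}$.

If $d=4$ and $X=S_4$, again take $|\Delta_1|=1$. For $s=1$, one of the $\Gamma_j$ has size $2$ and the other has odd size, so \eqref{eq:s4} applies. For $s=3$ we have $|K|\le2$, unless $P$ is $\varnothing$ or $S$. In that case the two stabilisers are $S_3$ and $S_4$, and the product of the ratios is at least $4/36>1/16$.

Let $d=8$. For $s=1$, take $|\Delta_1|=2$. Then $K$ has odd order, so it fixes three points and is trivial. For $s\in\{3,5,7\}$, \eqref{eq:stab} gives $|T_S|\le2^{s-1}$.

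Let $d=9$. For $s=2$, let $\Delta_1$ be a point off the line through $S$, so that $|K|\le2$. For $s\in\{4,8\}$ we have $|T_S|\le2^{s-1}$. For $s=6$, take $|\Delta_1|=2$, so that $|K|\le12$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $\omega(T)\le\gamma^{d-1}$.
\end{lemma}

\begin{proof}
For $d=2$ this is clear. For $d=3$ and $d=4$ it follows from \eqref{eq:values} and the choice of $\gamma$, since $12<(7/3)^3$. For $d=5,7,8,9$ the order of $T$ is at most $20,42,168,432$ respectively, which is less than $(7/3)^{d-1}$. For $d>9$, a regular subset $\Delta$ gives $|T|\le\binom{d}{|\Delta|}\le2^{d-1}$.
\end{proof}

\section{Primitive linear groups}\label{sec:prim}

Throughout this section $J\le\GL(W)$ is solvable and primitive, $|W|$ is prime to $p$, and $L$ is subnormal in $J$. Except where we say otherwise, we take $\cA=W\setminus\{0\}$ and $\cB=\{0\}$. We shall often use the following remark. If $0\in\cB$ and some $w\in\cA$ is regular for $L$, then (B) holds, because $\rho_L(w)\rho_L(0)=|L|/\omega(L)\ge1$.

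\subsection{The metacyclic case}

\begin{proposition}\label{prop:meta}
If $J$ is metacyclic, then $J$ is tame, unless $W=\F_2^2$ and $J=\GL(2,2)$.
\end{proposition}

\begin{proof}
By \cite[Theorems~2.3.5 and~5.3.1]{Sho92}, we may identify $W$ with a field $\F_Q$ so that $J\le\GammaL(1,Q)$. Let $a=|L\cap\F_Q^\times|$, let $c$ be the order of the image of $L$ in the Galois group, and let $s=\min_{w\ne0}|L_w|$. Then $|L|=ac$ and $s$ divides $c$. Some nonzero vector has ratio at least $ac/s^2$. We may assume that $s\ge2$ and $ac/s^2<5/2$, since otherwise (B) or (S) holds.

Suppose that $c\ge2s$. We count fixed vectors, as in \cite[Lemma~8.5]{Zha26}. At most $a(c-1)$ nonidentity elements of $L$ fix a nonzero vector, and each fixes at most $\sqrt Q-1$ of them. Thus $(s-1)(Q-1)\le a(c-1)(\sqrt Q-1)$. Since $Q\ge2^c$, we obtain
$$
(s-1)(2^{c/2}+1)\le(s-1)(\sqrt Q+1)\le a(c-1)<ac<\tfrac52s^2.
$$
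This forces $(s,c)=(3,6)$ or $(s,c)=(2,4)$. In the first case $18\le5a$ and $6a<23$, which is impossible. In the second case $5\le3a$ and $4a<10$, so $a=2$ and $Q=16$. This too is impossible, since $a$ divides $Q-1$.

Hence $c=s$. Write $Q=Q_0^c$, and let $\sigma$ be the automorphism $w\mapsto w^{Q_0}$. Every nonzero vector is fixed by an element of $L$ lying over $\sigma$. So all the elements $w/w^\sigma$ lie in one coset of $L\cap\F_Q^\times$, and therefore $(Q-1)/(Q_0-1)$ divides $a$. As $a/c<5/2$, the pair $(Q_0,c)$ is $(2,2)$, $(3,2)$ or $(2,3)$.

The first pair gives the excluded group. For the second, $a\ge4$, a nonzero vector has ratio at least $a/2$, and $\rho_L(0)\ge1/(2a)$. So (M) holds. For the third, $L=\GammaL(1,8)$ and a nonzero vector has ratio at least $7/3$. This gives (S) if $p\ne3$. If $p=3$, then $\rho_L(0)\ge1/7$ by \eqref{eq:values}, and (M) holds.
\end{proof}

\subsection{The nonmetacyclic case}

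The following result is contained in the proof of \cite[Theorem~A.1]{Zha26}; see also Table~A.2 there. It is obtained by computer from the Holt--Yang classification \cite{HY23}, in the corrected form described in \cite[Appendix~A]{Zha26}.

\begin{theorem}[Zhang]\label{thm:cited}
Suppose that $J$ is not metacyclic, that $|W|>81$ and that $|W|\ne121$. Then either $J$ has a regular vector, or there are vectors $w,w'$ in distinct $J$-orbits with $J_w\cap J_{w'}=1$.
\end{theorem}

For the remaining modules we use the standard structure theory of a nonmetacyclic primitive solvable group $J$; see \cite[Corollary~1.10 and \S2]{MW93}. Let $Z$ be a maximal abelian normal subgroup. It is cyclic and spans a field $\F_q$. Put $A=\Cent_J(Z)$ and $F=\Fit(A)$. Then $F/Z$ is abelian of order $e^2>1$ and is a faithful $A/F$-module. It is completely reducible for $J$, and the commutator form is nondegenerate on each $J$-submodule. The integer $e$ divides $\dim_{\F_q}W$, and each prime divisor of $e$ divides $|Z|$. If $e=2$, then $F=ZE$ with $Q_8\cong E\trianglelefteq J$, and $J$ induces $C_3$ or $S_3$ on $E/\mathbf Z(E)$.

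\begin{proposition}\label{prop:nonmeta}
If $J$ is not metacyclic, then $J$ is tame.
\end{proposition}

\begin{proof}
If $J$ has a regular vector, then (B) holds for every $L$. If $w,w'$ are as in Theorem~\ref{thm:cited}, take $\cA=w^J$ and $\cB=W\setminus\cA$. Then (B) holds by Lemma~\ref{lem:rho}(1). So we may assume that $|W|\le81$ or $|W|=121$. The possibilities are $e=2$ with $q\in\{3,5,7,9,11\}$, and $(e,q)=(3,4)$ or $(4,3)$. We may also assume that $L$ has no regular vector in $\cA$. Note that $p\ne3$ if $3$ divides $|W|$, and $p\ne2$ if $2$ divides $|W|$.

\smallskip
\noindent\emph{Case 1: $e=2$ and $q$ is prime.} Here $J=A$ and $J/Z\le S_4$. If $q\ge5$, then $W=\F_q^2$ and $q\nmid|J|$. So the stabiliser of a nonzero vector is cyclic and embeds in $S_4$.

Suppose that $L\le F$. For $q\ne5$, all elements of prime order in $F$ are scalar, so $L$ has a regular vector. Hence $q=5$, $|F|\le16$, and nonzero vectors have stabilisers of order at most $2$ in $F$. A nonscalar involution fixes four nonzero vectors, so $L$ has at least six involutions. Since $\GL(2,5)$ contains no elementary abelian group of order $8$, we get $|L|=16$. Thus some ratio is at least $4$.

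If $L\not\le F$, then $3$ divides $|LF/F|$, and $E\le L$ by Lemma~\ref{lem:comm}. Let $w\ne0$. For $q=3$, the group $F=E$ is semiregular on nonzero vectors and $L_w$ embeds in $S_3$. Hence $\rho_L(w)\ge8/3$ by \eqref{eq:values}. For $q\ge5$, either $|L_w|\le3$ and $|L|\ge24$, or $|L_w|=4$ and $|L|\ge48$. Again $\rho_L(w)\ge8/3$.

\smallskip
\noindent\emph{Case 2: $e=2$ and $q=9$.} The group $J$ normalises $E$ and $\F_9$. So $W=\F_3^2\otimes\F_9$ and $J\le\GL(2,3)\circ\GammaL(1,9)$, a group of order $384$. Each tensor factor acts semiregularly on the $48$ tensors of rank two, and these have stabilisers of order $8$. Put $D=E\circ\GammaL(1,9)$, a normal subgroup of order $64$ with quotient $S_3$.

If $L\not\le D$, then $3$ divides $|L|$, and Lemma~\ref{lem:comm} shows that $\SL(2,3)\le L$. A tensor of rank two then has ratio at least $24/8=3$.

Let $L\le D$. The stabiliser in $D$ of a tensor of rank one has order $2$ and is generated by a reflection in $\GammaL(1,9)$. Since $L$ has no regular vector, it contains all four reflections, which generate a subgroup $D_8$. This subgroup has regular vectors of rank two, so $|L|\ge16$. A tensor of rank one now has ratio at least $4$.

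\smallskip
In the remaining cases $E=F$ is extraspecial with centre $Z$. Write $\bar E=E/Z$ and $\bar L=LE/E$. The group $J/E$ acts faithfully and completely reducibly on $\bar E$.

\smallskip
\noindent\emph{Case 3: $E=2^{1+4}_-$ and $W=\F_3^4$.} The group $E$ has ten noncentral involutions, each fixing eight nonzero vectors. It has no elementary abelian subgroup of order $8$, so $|E_w|\le2$ for $w\ne0$. If $L\le E$, then $L$ must contain all ten involutions. So $|L|\ge16$ and some ratio is at least $4$.

The group $J/E$ is a nontrivial subgroup of $\mathrm O_4^-(2)\cong S_5$ with $O_2(J/E)=1$. If it had a normal subgroup of order $3$, the fixed points of that subgroup on $\bar E$ would give a normal subgroup $D_8$ of $J$. Then $J$ would have a normal subgroup $C_4$, against the maximality of $Z$. Hence $C_5\trianglelefteq J/E\le\mathrm{AGL}(1,5)$. If $L\not\le E$, it follows that $5$ divides $|\bar L|$, and $E\le L$ by Lemma~\ref{lem:comm}. Elements of order $5$ fix no nonzero vector. So $|L|\ge160$ and $|L_w|\le8$ for $w\ne0$, giving $\rho_L(w)\ge5/2$.

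\smallskip
In the last two cases $E$ has exactly one regular orbit, which is therefore $J$-invariant. We take this orbit as $\cA$ and its complement as $\cB$. Thus $\bar L\ne1$, and for $w\in\cA$ the group $L_w$ embeds in $\bar L$, so that
\begin{equation}\label{eq:extra}
\rho_L(w)\ge|L\cap E|/\omega(\bar L).
\end{equation}
By Lemma~\ref{lem:comm}, $\bar L$ is faithful on $[\bar E,L]$, and $L\cap E$ covers $[\bar E,L]$.

\smallskip
\noindent\emph{Case 4: $E=2^{1+4}_+$ and $W=\F_3^2\otimes\F_3^2$.} The set $\cA$ consists of the $32$ tensors of rank one. The normaliser of $E$ is $(\GL(2,3)\circ\GL(2,3)).2$, of order $2304$, and its quotient by $E$ is $S_3\wr S_2$. The space $[\bar E,L]$ is orthogonal to its complement $\Cent_{\bar E}(L)$, so it is nondegenerate.

If $[\bar E,L]$ has dimension $2$, then $|L\cap E|\ge8$ and $\bar L\le S_3$. So \eqref{eq:extra} is at least $8/3$. Otherwise $E\le L$. If $|\bar L|\le36$, then \eqref{eq:extra} is at least $32/9$ by \eqref{eq:values}. If $|\bar L|=72$, it is at least $32/18$. In this last case the $48$ tensors of rank two form an orbit in $\cB$ with stabilisers of order $48$, and (B) holds.

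\smallskip
\noindent\emph{Case 5: $|E|=27$ and $W=\F_4^3$.} The maximality of $Z$ forces $E$ to have exponent $3$, and $J/E\le\GL(2,3)$. Each of the twelve noncentral subgroups of order $3$ in $E$ fixes three nonzero vectors. These $36$ vectors are distinct, and the other $27$ nonzero vectors form $\cA$.

If $[\bar E,L]$ has dimension $1$, then $\bar L$ is generated by a reflection, which inverts $Z$. So $Z\le L$ by Lemma~\ref{lem:comm}, and \eqref{eq:extra} is at least $9/2$. Otherwise $E\le L$. Being completely reducible, $\bar L$ is a subgroup of $SD_{16}$, or is $\SL(2,3)$ or $\GL(2,3)$. In the first two cases \eqref{eq:extra} is at least $27/8$. In the third it is at least $27/24$. Here $|L|=1296$ and $L$ is transitive on the $36$ nonzero vectors of $\cB$, so these have ratio at least $1$ and (B) holds.
\end{proof}

\section{Imprimitive modules}\label{sec:imp}

We keep the notation of Section~\ref{sec:tame}. We assume that $H$ is solvable, that $|V|$ is prime to $p$, and that $T$ is primitive of degree $d\ge2$. In both propositions below we partition $V$ according to the parity of $|\Gamma(v)|$. The two parts are nonempty and $H$-invariant.

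\subsection{Tame local groups}

\begin{proposition}\label{prop:step}
If the local group is tame, then so is $H$.
\end{proposition}

\begin{proof}
Define types using a partition that witnesses the tameness of $J_1$. Fix $L$, and let $x_i$ and $y_i$ be the maxima of $\rho_{L_i}$ on $\cA_i$ and $\cB_i$. Each pair $(x_i,y_i)$ is admissible. Put $m_i=\max\{x_i,y_i\}\ge1$. By Lemma~\ref{lem:chain}, for every $\Gamma\subseteq I$ there is a vector of type $\Gamma$ whose ratio is at least
$$
f(\Gamma)=\rho_X(\Gamma)\prod_{i\in\Gamma}x_i\prod_{i\notin\Gamma}y_i.
$$
Given $S\subseteq I$ with $|I\setminus S|$ odd, apply Lemma~\ref{lem:pair} with $P=\{i\in S:x_i\ge y_i\}$. We obtain sets $\Gamma_1,\Gamma_2$, with sizes of opposite parities, such that
\begin{equation}\label{eq:product}
f(\Gamma_1)f(\Gamma_2)\ge4^{-\max\{|S|-1,0\}}\prod_{i\in S}m_i^2\prod_{i\notin S}x_iy_i.
\end{equation}

Let $S_0=\{i:x_iy_i<1\}$. For $i\in S_0$ we have $m_i\ge2$. If $S_0\ne I$, let $S$ be $S_0$, enlarged by one point if this is needed to make $|I\setminus S|$ odd. The right side of \eqref{eq:product} is then at least $1$, so (B) holds.

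If $S_0=I$ and $x_jy_j\ge1/4$ for some $j$, take $S=I\setminus\{j\}$. The right side of \eqref{eq:product} is at least $4^{-(d-2)}\cdot4^{d-1}\cdot\frac14=1$, and again (B) holds.

In the remaining case every pair $(x_i,y_i)$ satisfies (S). For $\Gamma=\{i:x_i\ge y_i\}$, Lemma~\ref{lem:top} gives $f(\Gamma)\ge\gamma^d/\omega(T)\ge\gamma$. So (S) holds.
\end{proof}

\subsection{The local group $\GL(2,2)$}

For this group and $p=3$ the local ratios are $3/2$ and $1/6$, which do not form an admissible pair. We make up the deficit by using the sign characters of the stabiliser of a vector.

\begin{lemma}\label{lem:signs}
Let $p\ne2$, let $E$ be a normal elementary abelian $2$-subgroup of a group $Y$, and let $\alpha$ be a cocycle of $Y$. There is a subgroup $R\le E$, normal in $Y$, such that
$$
\frac{|Y|}{b(Y,\alpha)^2}\le|R|\,|Y_\lambda:E|\qquad\text{for all }\lambda\in\Hom(R,\{\pm1\}).
$$
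\end{lemma}

\begin{proof}
Let $R$ be the radical of the alternating form on $E$ given by commutators in $k_\alpha E$. It is $Y$-invariant. The algebra $k_\alpha E$ is semisimple, and its centre is $k_\alpha R$. It has $|R|$ simple modules, all of dimension $|E:R|^{1/2}$. The group $\Hom(R,\{\pm1\})$ permutes these regularly by twisting central characters, and this action is compatible with conjugation by $Y$.

Let $S$ be one of the simple modules and let $S'$ be its twist by $\lambda$. Then $Y_S\cap Y_{S'}\le Y_\lambda$. By Clifford's theorem,
$$
b(Y,\alpha)^2\ge|Y:Y_S|\,|Y:Y_{S'}|\,|E:R|\ge|Y:Y_\lambda|\,|E:R|.\qedhere
$$
\end{proof}

For the rest of this section, suppose that $W_i=\F_2^2$ and $J_i=\GL(2,2)\cong S_3$. In particular $p\ne2$. Let $\cA_i$ be the set of nonzero vectors of $W_i$, so that the type of a vector is its support. Fix $L$, and put
$$
U=\{i:L_i\ne1\},\qquad u=|U|.
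$$
For $i\in U$ the group $L_i$ is $C_3$ or $S_3$. It is transitive on $\cA_i$, where its ratios are at least $3/2$, and $\rho_{L_i}(0)\ge1/6$. For $i\notin U$ all local ratios are $1$. So if $v$ has support $\Gamma\supseteq U$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:basic}
\rho_L(v)\ge(3/2)^u\rho_X(\Gamma)\qquad\text{and}\qquad|L:L_v|\ge3^u\,|X:X_\Gamma|.
\end{equation}

\begin{lemma}\label{lem:second}
For every $\Delta\subseteq I$ there is a vector $v$, with support containing $U$, such that $\rho_L(v)\ge(3/2)^u/|X_\Delta|$.
\end{lemma}

\begin{proof}
Put $\Gamma=U\cup\Delta$ and $\Gamma'=U\cup(I\setminus\Delta)$. Replacing $\Delta$ by its complement if necessary, we may assume that $|X:X_\Gamma|\ge|X:X_{\Gamma'}|$. Let $v$ have support $\Gamma$. By \eqref{eq:basic}, it is enough to prove that
\begin{equation}\label{eq:goal}
\omega(L_v)\le2^u\,|X_\Delta|\,|X:X_{\Gamma'}|.
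\end{equation}

Let $\epsilon_i\colon B\to\{\pm1\}$ be the sign of the action on $\cA_i$. For $\Lambda\subseteq I$ put $\epsilon_\Lambda=\prod_{i\in\Lambda}\epsilon_i$. Conjugation by $H$ permutes the characters $\epsilon_\Lambda$ as it permutes the sets $\Lambda$. Since $N_{i-1}=N_i$ for $i\notin U$, the group $N$ is faithful on $\bigoplus_{i\in U}W_i$. Hence $(\epsilon_i)_{i\in U}$ embeds $N_v$ in $\{\pm1\}^U$.

Take $Y\le L_v$ and a cocycle $\alpha$. Apply Lemma~\ref{lem:signs} with $E=Y\cap N$, and let $\lambda$ be the restriction of $\epsilon_{\Delta\cap U}$ to $R$. The map $\Lambda\mapsto\epsilon_\Lambda|_R$ is a surjective homomorphism from the group of subsets of $U$, under symmetric difference, to $\Hom(R,\{\pm1\})$. Its fibres therefore have size $2^u/|R|$.

Regard $Y_\lambda/E$ as a subgroup of $X_\Gamma$, and let $K$ be its intersection with $X_{\Gamma'}$. Then $K$ stabilises $U=\Gamma\cap\Gamma'$ and $\Delta\setminus U=\Gamma\setminus\Gamma'$, and it keeps $\Delta\cap U$ in the fibre over $\lambda$. So $|K|\le|X_\Delta|\,2^u/|R|$. Consequently
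$$
\frac{|Y|}{b(Y,\alpha)^2}\le|R|\,|Y_\lambda:E|\le|R|\,|K|\,|X:X_{\Gamma'}|\le2^u\,|X_\Delta|\,|X:X_{\Gamma'}|,
$$
which proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:gl22}
If the local group is $\GL(2,2)$ acting on $\F_2^2$, then $H$ is tame.
\end{proposition}

\begin{proof}
If $u=0$, then (B) follows from \eqref{eq:basic} and Lemma~\ref{lem:pair} with $|S|\le1$. Assume that $u\ge1$. Supports are chosen to contain $U$ unless we say otherwise, and we use \eqref{eq:basic} and Lemma~\ref{lem:small} without further mention. Note that $(3/2)^3>\gamma$.

\smallskip
\noindent\emph{Degree $d>9$.} Let $\Delta$ be as in Theorem~\ref{thm:gluck}. If $u\ge3$, Lemma~\ref{lem:second} gives (S).

If $u\le2$, we claim that $U$ lies in a regular subset. For $u=1$, translate $\Delta$. For $U=\{i,j\}$, let $t$ be the translation taking $i$ to $j$. As $|\Delta|\ne d/2$, we have $\Delta^t\ne I\setminus\Delta$. So there is a point $x$ such that $x$ and $x^t$ lie both in $\Delta$ or both outside it. Translating $x$ to $i$ proves the claim. A regular subset has ratio $|X|$, while every subset has ratio at least $1/|X|$. Using a regular support and any support whose size has the opposite parity, we obtain (B).

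\smallskip
\noindent\emph{Degree $5$ or $7$.} Supports of sizes $d-2$ and $d-1$ have $\rho_X\ge1$. This gives (B) if $u\le2$, and (S) if $3\le u<d$. If $u=d$, apply Lemma~\ref{lem:second} with $|\Delta|=2$. It gives a ratio of at least $(3/2)^5/2>\gamma$.

\smallskip
\noindent\emph{Degree $8$ or $9$.} Let $u\le2$. For $d=9$, supports of sizes $4$ and $5$ give (B). For $d=8$, supports of sizes $5$ and $6$ give a product of at least $\frac94\cdot\frac12$, so (B) holds.

For larger $u$ we obtain (S) from \eqref{eq:stab}, as follows. If $3\le u\le5$, use a support of size $5$. If $u\in\{6,7\}$, a support of size $7$ gives at least $(3/2)^6\cdot\frac8{21}>4$. If $u=8$ and $d=9$, the support $U$ gives at least $(3/2)^8\cdot\frac9{48}>4$. If $u=d$, Lemma~\ref{lem:second} with $|\Delta|=5$ gives at least $(3/2)^8/8>3$.

\smallskip
\noindent\emph{Degree $2$.} If $u=1$, the supports $U$ and $I$ have ratios $|X|$ and at least $1/|X|$, so (B) holds. If $u=2$, Lemma~\ref{lem:second} with $|\Delta|=1$ gives a vector of full support with ratio at least $9/4$. By Lemma~\ref{lem:chain}, a vector with support of size $1$ has ratio at least $\frac32\cdot\frac16=\frac14$. So (M) holds.

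\smallskip
\noindent\emph{Degree $3$ or $4$, with $u<d$.} For $d=3$ and $u=1$, supports of sizes $1$ and $2$ give (B). For $d=4$ and $u\le2$, take nested supports of sizes $2$ and $3$. They give (B), by Lemma~\ref{lem:rho}(1) if $X\le A_4$ and by \eqref{eq:s4} if $X=S_4$.

Now let $u=d-1$. The support $U$ gives a ratio of at least $9/4$ in both degrees. Since $\omega(X)\le6$, the support $I$ gives at least $\frac94\cdot\frac16$. So (M) holds.

\smallskip
\noindent\emph{Degree $3$ or $4$, with $u=d$.} Apply Lemma~\ref{lem:second} with $|\Delta|=2$. If $X\le A_d$, it gives a ratio of at least $27/8$ or $81/32$ respectively, and (S) holds.

If $X=S_d$, it gives a vector of full support with ratio at least $27/16$ or $81/64$. Let $v$ have support of size $d-1$. Lemma~\ref{lem:chain} gives $|L:L_v|\ge d\cdot3^{d-1}$, which is $27$ or $108$. The group $L_v$ embeds in $(C_2\wr S_{d-1})\times S_3$, that is, in $D_8\times S_3$ or $C_2\times S_4\times S_3$. By Lemma~\ref{lem:omega}(2) and \eqref{eq:values}, $\omega(L_v)$ is at most $24$ or $72$ respectively. Hence $\rho_L(v)\ge1$, and (B) holds.
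\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We use induction on $|V|$. If $H$ is primitive, apply Propositions~\ref{prop:meta} and~\ref{prop:nonmeta}. Otherwise choose a system of imprimitivity with the least possible number $d\ge2$ of summands. Then $T$ is primitive, and the local group is solvable and irreducible. If the local group is $\GL(2,2)$ acting on $\F_2^2$, Proposition~\ref{prop:gl22} applies. If not, it is tame by induction, and Proposition~\ref{prop:step} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:orbit} and~\ref{thm:main}]
By Lemma~\ref{lem:irr} we may assume that $V$ is irreducible. If $H$ is tame, taking $L=H$ in the definition gives a vector with $\rho_H(v)\ge1$. Otherwise $H=\GL(2,2)$ by Theorem~\ref{thm:tame}, and a nonzero vector has ratio $3/2$. This proves Theorem~\ref{thm:orbit}. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:reduction}.
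\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $F=\Fit(G)$. Let $\chi$ be an irreducible complex character of $G$, and let $\theta$ be an irreducible constituent of $\chi_F$. Then $\chi(1)=e\,|G:G_\theta|\,\theta(1)$ with $e^2\le|G:F|$. Since $F$ is a $p'$-group, $\theta$ is also an irreducible Brauer character. Clifford's theorem therefore gives $|G:G_\theta|\,\theta(1)\le b_p(G)$, and Theorem~\ref{thm:main} gives $e\le b_p(G)$. Hence $\chi(1)\le b_p(G)^2$.

The same argument shows that $b(F)\le b_p(G)$. Applying \cite[Theorem~12.26]{Isa76} to the Sylow subgroups of $F$, we find an abelian subgroup of index at most $b(F)^4$ in $F$. Its index in $G$ is at most $b_p(G)^6$.
\end{proof}

\end{document}
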